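\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cH}{\mathcal{H}}

\title{Keep the last $k$: a short proof of $1-1/e$\\ for submodular maximization in random streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit monotone submodular maximization under a cardinality constraint $k$, when the elements are seen once and in random order. Liu, Rubinstein, Vondr\'ak, and Zhao~\cite{LRVZ21} proved that $O(k/\eps)$ memory suffices for a $(1-1/e-\eps-o(1))$-approximation. We give a proof of about one page, with a smaller error term: storing $\alpha k+1$ elements yields the ratio $1-1/e-1/(2\alpha)-1/(2\sqrt k)$. Our algorithm keeps a single list, appends at most one element per window of the stream, and returns the last $k$ entries. The analysis is the method of conditional expectations, applied to the usual greedy inequality. A variant recovers the ratio $1/e$ for non-monotone functions, with the same error term.
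\end{abstract}

\section{Introduction}

Submodular functions describe selection problems in which an item is worth less the more has already been chosen. For monotone functions, the greedy algorithm finds $k$ items worth a $1-1/e$ fraction of the optimum~\cite{NWF78}. The reason fits in a sentence: adding a random optimal element closes, on average, at least a $1/k$ fraction of the remaining gap.

Greedy reads its input $k$ times. Nearly the same ratio is attainable in one pass with little memory if the input is randomly ordered, but the known proofs are considerably longer. The purpose of this note is to bring the streaming proof close to the offline one.

\subsection{Submodular functions and random streams}

Let $E$ be a set of $n$ elements, let $f:2^E\to\mathbb{R}_{\ge0}$, and write $f(u\mid T)=f(T\cup\{u\})-f(T)$. The function is \emph{submodular} if $f(u\mid T)\ge f(u\mid T')$ whenever $T\subseteq T'$ and $u\notin T'$. It is \emph{monotone} if all these marginals are nonnegative. Given $1\le k\le n$, let $O$ be a set attaining
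\[
\OPT=\max_{|T|\le k}f(T).
\]

We use the model of~\cite{LRVZ21}. The algorithm knows $n$ and $k$ and reads $E$ once, in uniformly random order. It may query $f$ on sets of elements that it currently stores, and its memory is the largest number of elements stored at one time. We only query sets of size at most $k$, so a \emph{weak oracle} suffices.

\subsection{Our contributions}

The main theorem of Liu et al.~\cite[Theorem 2.5]{LRVZ21} provides, for monotone $f$, an algorithm with memory $O(\alpha k)$ and expected approximation ratio
\begin{equation}\label{eq:target}
1-\frac1e-O\left(\frac1\alpha+\alpha\sqrt{\frac{\log k}{k}}\right).
\end{equation}
We prove this guarantee from first principles, using a simpler algorithm, and reduce the error to $1/(2\alpha)+1/(2\sqrt k)$ (Theorem~\ref{thm:main}). Their non-monotone guarantee follows by a short additional argument (Theorem~\ref{thm:nonmono}).

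\subsection{Related work}

Table~\ref{tab:survey} lists the closest results.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
 & loss from $1-1/e$ & memory\\ \hline
Agrawal et al.~\cite{ASS19} & $\eps+o(1)$ & $k\,2^{\mathrm{poly}(1/\eps)}$\\
Liu et al.~\cite{LRVZ21} & $O(1/\alpha+\alpha\sqrt{(\log k)/k})$ & $O(\alpha k)$\\
Abdi et al.~\cite{ABHM26} & $O((\log k)/\sqrt k)$ & $O(k)$\\
Theorem~\ref{thm:main} & $1/(2\alpha)+1/(2\sqrt k)$ & $\alpha k+1$
\end{tabular}
\caption{Single-pass guarantees for monotone functions in random order.}
\label{tab:survey}
\end{table}

\paragraph{Streaming algorithms.}
Agrawal, Shadravan, and Stein~\cite{ASS19} first approached $1-1/e$. They cut the stream into random windows and offered previously selected elements again in later windows. Shadravan~\cite{Sha20} lowered the memory to $\tilde O(k/\eps^2)$. Liu et al.~\cite{LRVZ21} keep one solution of each size and choose one element per window, scoring it against a band of sizes. Their analysis uses a repair step that keeps the solutions ordered by value, a concentration bound for the number of ``active'' windows, and a comparison of averages over a random band and a deterministic one.

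We retain the windows, the reuse of selected elements, and the idea of scoring against several sizes. Lemmas~\ref{lem:fresh} and~\ref{lem:compare} are versions of arguments in~\cite{ASS19,LRVZ21}, and we prove them in full. The rest of that analysis is replaced by one deterministic inequality, Lemma~\ref{lem:step}. For matroids and more general constraints, see Buchbinder et al.~\cite{BFLS26}.

\paragraph{Lower bounds.}
Liu et al.\ also show that exceeding $1-1/e$ by a constant requires $\Omega(n)$ memory. We do not revisit that separate result.

\paragraph{The secretary model.}
Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{ABHM26} recently reached $1-1/e-o(1)$ with irrevocable decisions. Their algorithm needs to store only the elements it accepts, so it gives another proof of~\eqref{eq:target}. It estimates the scale of $f$ from a sample, posts an exponentially varying price, and resets the price when the estimate proves too small. Besides a deletion coupling, the proof has to account for the prices and bound the numbers of resets and acceptances in an execution without a budget. These steps have no counterpart here, because we use no prices and can let old entries drop out of the solution. For the same reason, our argument does not give their result on irrevocable decisions.

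\subsection{Overview of the proof}

Imagine a player who knows $O$ and builds a list in $m$ rounds. In each round, with probability $p\approx k/m$, she appends a uniformly random element of $O$. At the end she keeps the last $k$ entries. She makes about $k$ additions, so her ratio is about $1-1/e$.

Now let her take over from an arbitrary list. If she makes $x\le k$ more additions, the last $k-x$ entries of that list survive. Calling their set $T$, her expected final gap to $\OPT$ is at most
\[
(1-1/k)^x\,(\OPT-f(T)).
\]
Averaging over the binomial law of $x$ assigns a predicted gap to every list. \emph{The unknown optimum enters this prediction only as an additive constant.} An algorithm that knows nothing about $O$ can therefore make the move that minimizes it. Random order ensures that the player's move is, in distribution, among the available ones. Hence the prediction never increases in expectation, and after the last round it is the true gap.

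This is a pessimistic estimator in the sense of Raghavan~\cite{Rag88}. Devanur et al.~\cite{DJSW19,DSA12} used such comparisons with a hypothetical informed algorithm in online allocation. Returning the last $k$ selected elements appears in Kuhnle's streaming algorithm~\cite{Kuh21}.

\section{A \texorpdfstring{$(1-1/e-\eps)$}{(1-1/e-eps)}-approximation from a single list}
\label{sec:mono}

This section gives the algorithm and the steps of its analysis; the proofs are in Appendix~\ref{app:mono}. Here $f$ is monotone, so we may take $|O|=k$. Fix an integer $\alpha\ge1$ and put
\[
m=\alpha k,\qquad p=1-(1-1/m)^k,\qquad q=1-1/k,
\]
with the convention $0^0=1$. For $0\le i\le m$, let $X_i\sim\mathrm{Bin}(m-i,p)$. This is the number of additions that the imaginary player makes after round $i$.

Lists may contain repetitions. For a list $S$, let $S[\ell]$ be the set of its last $\ell$ entries. This means all entries if there are fewer than $\ell$, and $\emptyset$ if $\ell\le0$. Write $S\cdot u$ for $S$ with $u$ appended. The symbol $\bot$ stands for doing nothing, so $S\cdot\bot=S$. The \emph{score} of a list in round $i$ is
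\[
\Phi_i(S)=\sum_{x=0}^{k-1}\Pr(X_i=x)\,q^x f(S[k-x]).
\]
Algorithm~\ref{alg:main} is greedy with respect to this score. It breaks ties by a fixed order on its options, unrelated to the arrival order.

\begin{algorithm}[ht]
\caption{\textsc{KeepLast}$(f,E,k,\alpha)$}\label{alg:main}
\begin{algorithmic}[1]
\State Throw $n$ balls independently and uniformly into $m$ bins; let $n_i$ be the load of bin $i$
\State $S_0\gets$ the empty list
\For{$i=1,\dots,m$}
  \State Let the window $w_i$ consist of the next $n_i$ elements of the stream
  \State $C_i\gets w_i\cup\{\text{entries of }S_{i-1}\}$
  \State $c_i\gets$ the option $c\in C_i\cup\{\bot\}$ maximizing $\Phi_i(S_{i-1}\cdot c)$
  \State $S_i\gets S_{i-1}\cdot c_i$
\EndFor
\State \Return $S_m[k]$
\end{algorithmic}
\end{algorithm}

While reading a window, we hold only the list, the best option so far, and the arriving element.

\begin{observation}
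Algorithm~\ref{alg:main} stores at most $\alpha k+1$ elements and $O(\alpha k)$ numbers. It scores each option with at most $k$ queries, all on sets of size at most $k$.
\end{observation}

Let $\cH_i=(c_1,\dots,c_i)$ be the \emph{history}; it determines $S_0,\dots,S_i$. We condition only on histories of positive probability. For an element that was never chosen, the history does no more than rule out some past windows. This gives the first lemma.

\begin{lemma}\label{lem:fresh}
Given $\cH_{i-1}$, the events $\{u\in C_i\}$, $u\in E$, are mutually independent, and each has probability at least $1/m$.
\end{lemma}

The candidates are thus plentiful enough to imitate one move of the player.

\begin{lemma}\label{lem:compare}
With $S=S_{i-1}$,
\[
\E[\Phi_i(S_i)\mid\cH_{i-1}]\ \ge\ (1-p)\,\Phi_i(S)+\frac pk\sum_{o\in O}\Phi_i(S\cdot o).
\]
\end{lemma}

Next, define the predicted gap of a fixed list $S$ by
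\[
\Psi_i(S)=\E\,D(S,X_i),\qquad\text{where}\quad D(S,x)=q^{\min(x,k)}\bigl(\OPT-f(S[k-x])\bigr).
\]
Since $S[k-x]=\emptyset$ for $x\ge k$, the sum $\Psi_i(S)+\Phi_i(S)$ does not depend on $S$. Maximizing the score is therefore the same as minimizing the predicted gap. On average, the player's move does not increase the prediction.

\begin{lemma}\label{lem:step}
For every list $S$ and $1\le i\le m$,
\[
(1-p)\,\Psi_i(S)+\frac pk\sum_{o\in O}\Psi_i(S\cdot o)\ \le\ \Psi_{i-1}(S).
\]
\end{lemma}

It remains only to evaluate the prediction for the empty list.

\begin{theorem}\label{thm:main}
For every nonnegative monotone submodular $f$, the output of Algorithm~\ref{alg:main} satisfies
\[
\E f(S_m[k])\ \ge\ \bigl(1-\E\,q^{\min(X_0,k)}\bigr)\OPT\ \ge\ \left(1-\frac1e-\frac1{2\alpha}-\frac1{2\sqrt k}\right)\OPT.
\]
In particular, $\alpha=\lceil1/\eps\rceil$ gives the ratio $1-1/e-\eps-O(1/\sqrt k)$ in $O(k/\eps)$ memory.
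\end{theorem}

For $k\ge2$ the second bound implies~\eqref{eq:target}. For $k=1$ the first bound does, since its coefficient is $1-(1-1/m)^m\ge1-1/e$.

\section{A \texorpdfstring{$(1/e-\eps)$}{(1/e-eps)}-approximation without monotonicity}
\label{sec:nonmono}

For non-monotone $f$, no element should enter the list with too high a probability. Following~\cite{LRVZ21}, we thin the candidates until Lemma~\ref{lem:fresh} holds with equality. Our rule is a discrete form of the eligibility attenuation of~\cite{ABHM26}.

Put $\beta=1-1/m$. Let $a_i(u)$ count the rounds $j<i$ in which $u$, had it been a candidate, would have been preferred to $c_j$. This number can be computed from the history when $u$ arrives, so the memory bound is unaffected. Make two changes to Algorithm~\ref{alg:main}.
\begin{itemize}
\item Using independent coins, admit each $u\in w_i$ to $C_i$ with probability $\beta^{a_i(u)}$, and each distinct element of $S_{i-1}$ with probability $1/m$.
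\item In every round, allow the further option of appending a \emph{blank}. A blank takes up a position in the list but contributes no element to $S[\ell]$.
\end{itemize}

\begin{lemma}\label{lem:exact}
In the modified algorithm, given $\cH_{i-1}$, the events $\{u\in C_i\}$, $u\in E$, are mutually independent, and each has probability exactly $1/m$.
\end{lemma}

\begin{theorem}\label{thm:nonmono}
For every nonnegative submodular $f$, the modified algorithm satisfies
\[
\E f(S_m[k])\ \ge\ \left(\frac1e-\frac1{2\alpha}-\frac1{2\sqrt k}\right)\OPT.
\]
\end{theorem}

Both statements are proved in Appendix~\ref{app:nonmono}.

\section{Conclusion and open questions}

Keeping the last $k$ entries makes every list feasible and makes its future value easy to bound. The two error terms have plain sources. The term $1/(2\alpha)$ pays for optimal elements that share a window, and $1/(2\sqrt k)$ pays for the fluctuation of a binomial variable. We leave open whether the second can be removed, which would give $1-1/e-\eps$ in $O(k/\eps)$ memory even when $k$ is much smaller than $1/\eps^2$.

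\appendix

\section{Proofs for Section~\ref{sec:mono}}
\label{app:mono}

\begin{proof}[Proof of Lemma~\ref{lem:fresh}]
Let $t(u)$ be the index of the window containing $u$. These labels are independent and uniform in $\{1,\dots,m\}$. Indeed, suppose we draw such labels first and sort $E$ by label, breaking ties at random. The label counts have the law of $(n_1,\dots,n_m)$, and given the counts, all orders are equally likely by symmetry.

Fix a history $(c_1,\dots,c_{i-1})$ and hence the lists $S_0,\dots,S_{i-1}$. Say that $u$ \emph{beats} $c_j$ if round $j$, started from $S_{j-1}$, prefers $u$ to $c_j$. This relation depends only on the fixed history. Since the history is possible, neither $\bot$ nor an entry of $S_{j-1}$ beats $c_j$. By induction on the rounds, the history occurs if and only if, for every $j<i$,
\begin{enumerate}
\item[(a)] $t(c_j)=j$, if $c_j$ is an element not already in $S_{j-1}$; and
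\item[(b)] $t(u)\ne j$ for every element $u$ that beats $c_j$.
\end{enumerate}
Each restriction concerns a single label. Given the history, the labels therefore remain independent, each uniform on its set of permitted values. An element outside $S_{i-1}$ is restricted only by (b), which permits the value $i$. It thus lies in $w_i$ with probability at least $1/m$. An element of $S_{i-1}$ lies in $C_i$ with certainty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Condition on $\cH_{i-1}$. Form $R\subseteq O\cap C_i$ by retaining each $o\in O\cap C_i$ independently with probability $1/(m\Pr(o\in C_i\mid\cH_{i-1}))$. By Lemma~\ref{lem:fresh} this is well defined, and $R$ contains each element of $O$ independently with probability $1/m$. Let $c$ be a uniform element of $R$, or $\bot$ if $R$ is empty. Then $c=\bot$ with probability $1-p$, and by symmetry $c$ equals each $o\in O$ with probability $p/k$. Since $c$ is an available option, $\Phi_i(S_i)\ge\Phi_i(S\cdot c)$. Take expectations.
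\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
For any set $T$, submodularity and monotonicity give $\sum_{o\in O}f(o\mid T)\ge f(O\cup T)-f(T)\ge\OPT-f(T)$. Hence
\[
\frac1k\sum_{o\in O}\bigl(\OPT-f(T\cup\{o\})\bigr)\le q\,\bigl(\OPT-f(T)\bigr).
\]
For $x<k$ we have $(S\cdot o)[k-x]=S[k-x-1]\cup\{o\}$, so taking $T=S[k-x-1]$ gives
\[
\frac1k\sum_{o\in O}D(S\cdot o,x)\le D(S,x+1).
\]
This also holds for $x\ge k$, where both sides equal $q^k(\OPT-f(\emptyset))$. The left side of the lemma is therefore at most
\[
(1-p)\,\E D(S,X_i)+p\,\E D(S,X_i+1)=\E D(S,X_{i-1})=\Psi_{i-1}(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Because $\Psi_i+\Phi_i$ is constant, Lemmas~\ref{lem:compare} and~\ref{lem:step} give $\E\Psi_i(S_i)\le\E\Psi_{i-1}(S_{i-1})$. Since $X_m=0$ and $f(\emptyset)\ge0$,
\[
\OPT-\E f(S_m[k])=\E\Psi_m(S_m)\le\Psi_0(S_0)\le\OPT\cdot\E\,q^{\min(X_0,k)}.
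\]
This is the first bound. For the second, let $\mu=\E X_0=mp$. Inclusion--exclusion gives $k/m-k^2/(2m^2)\le p\le k/m$, and the variance of $X_0$ is at most $\mu$. Thus
\begin{equation}\label{eq:binomial}
0\le k-\mu\le\frac k{2\alpha},\qquad
\E(\mu-X_0)^+=\E(X_0-\mu)^+=\frac12\,\E|X_0-\mu|\le\frac{\sqrt k}2.
\end{equation}
Consecutive powers of $q$ differ by at most $1/k$, so
\[
\E\,q^{\min(X_0,k)}\le q^k+\frac{\E(k-X_0)^+}k\le\frac1e+\frac1{2\alpha}+\frac1{2\sqrt k}.\qedhere
\]
\end{proof}

\begin{remark}[Fewer queries]
As written, Algorithm~\ref{alg:main} makes $O(k(n+m^2))$ queries. Two optional changes bring the expected number down to $O((n+\alpha k)\sqrt{k\log k})$, within the $O(n\alpha\sqrt{k\log k})$ bound of~\cite{LRVZ21}. Assume $k\ge2$ and $\alpha\le k$; a larger $\alpha$ does not improve the order of the error.

First, offer each stored element only with probability $1/m$ per round. At most $n+2m$ options are then scored in expectation. Lemma~\ref{lem:fresh} still holds, since each restriction concerns the label and past coins of one element, and the new coins are unrestricted.

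Second, omit from $\Phi_i$ the terms with $|x-\E X_i|>s$. As $\E X_i\le k$, a Chernoff bound makes their total probability at most $k^{-3}$ for some $s=O(\sqrt{k\log k})$. Every score drops by an amount between $0$ and $\OPT/k^3$. Lemma~\ref{lem:fresh} does not depend on the form of the score, so Lemma~\ref{lem:compare} loses at most $\OPT/k^3$ per round. The total additional loss is at most $\OPT/k$.
\end{remark}

\section{Proofs for Section~\ref{sec:nonmono}}
\label{app:nonmono}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Give each element its label and one independent uniform coin in $[0,1]$ per round. Fix a history $(c_1,\dots,c_{i-1})$, which fixes all admission probabilities through round $i$. The history occurs exactly when, for each $j<i$, round $j$ admits $c_j$ (if $c_j\in E$) and admits no element that beats $c_j$. Each restriction concerns the randomness of one element, so the elements stay independent after conditioning.

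An element of $S_{i-1}$ is admitted by an unrestricted coin, with probability $1/m$. For any other element $u$, put $a=a_i(u)$. Its restrictions exclude admission in the $a$ rounds that it would have won. These admissions require different labels, so they are disjoint events, of probabilities $1/m,\beta/m,\dots,\beta^{a-1}/m$. The restrictions therefore hold with probability
\[
1-\frac1m\sum_{r=0}^{a-1}\beta^r=\beta^a.
\]
The event that $u$ has label $i$ and passes its coin test has probability $\beta^a/m$ and implies the restrictions. Its conditional probability is $1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonmono}]
We use the following sampling bound~\cite[Lemma 2.2]{BFNS14}. If $g$ is nonnegative and submodular, and a random set $T$ contains each element with probability at most $r$, with arbitrary correlations, then $\E g(T)\ge(1-r)g(\emptyset)$. By Lemma~\ref{lem:exact}, each element appears in $S_{i-1}$ with probability at most $1-\beta^{i-1}$. Taking $g(T)=f(O\cup T)$ gives, for every fixed $\ell$,
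\begin{equation}\label{eq:sampling}
\E f(O\cup S_{i-1}[\ell])\ge\beta^{i-1}\OPT.
\end{equation}

Pad $O$ to size $k$ with distinct copies of the blank, which $f$ ignores. Lemma~\ref{lem:compare} remains valid: blanks are always available, so in its proof we may put each copy in $R$ independently with probability $1/m$. Submodularity alone gives
\[
\frac1k\sum_{o\in O}f(T\cup\{o\})\ge q\,f(T)+\frac1k f(O\cup T).
\]
The weights $b_i(x)=\Pr(X_i=x)\,q^x$ satisfy $b_{i-1}(x)=(1-p)\,b_i(x)+pq\,b_i(x-1)$, where $b_i(-1)=0$. Substitute both facts into Lemma~\ref{lem:compare}, with $T=S_{i-1}[k-x-1]$, and discard a nonnegative multiple of $f(\emptyset)$. This yields
\begin{equation}\label{eq:gain}
\E\Phi_i(S_i)\ge\E\Phi_{i-1}(S_{i-1})+\frac pk\sum_{x=0}^{k-1}b_i(x)\,\E f(O\cup S_{i-1}[k-x-1]).
\end{equation}
Since $\E q^{X_i}=(1-p/k)^{m-i}\ge\beta^{m-i}$ and $\beta^{m-1}\ge1/e$,
\[
\beta^{i-1}\sum_{x=0}^{k-1}b_i(x)\ge\frac1e-\Pr(X_i\ge k).
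\]
Now sum~\eqref{eq:gain} over $i$, using~\eqref{eq:sampling}, $\Phi_0(S_0)\ge0$, and $\Phi_m(S)=f(S[k])$:
\[
\E f(S_m[k])\ge\left(\frac{mp}{ek}-\frac1k\sum_{i=1}^mp\,\Pr(X_i\ge k)\right)\OPT.
\]
In $m$ independent trials of success probability $p$, the last sum is the expected number of successes that are followed by at least $k$ more. It therefore equals $\E(X_0-k)^+$. By~\eqref{eq:binomial}, this is at most $\sqrt k/2$, and $mp/k\ge1-1/(2\alpha)$. The theorem follows.
\end{proof}

\end{document}
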